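\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\BCay{\mathrm{BCay}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}

\title{Subsets of groups with no Sidon set of square-root size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os, Sulyok, and Szemer\'edi proved that any $n$ integers include a Sidon set of size $\Omega(n^{1/2})$. For $n$ elements of an arbitrary group, Babai and S\'os obtained the bound $\Omega(n^{1/3})$ in 1985. We show that their exponent cannot be raised to $1/2-o(1)$: there are $n$-element subsets of finite groups in which any $n^{0.49}$ elements include four distinct elements with $\alpha\beta^{-1}=\gamma\delta^{-1}$. The proof combines hypergraph containers with a lossless expander. Our sets lie in general linear groups, and we also show that these groups themselves have Sidon sets of the largest possible order of magnitude: for even $m\ge 4$, the group $\GL_m(q)$ has one of size at least $|\GL_m(q)|^{1/2}/m$.
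\end{abstract}

\section{Introduction}

\subsection{Background}

A set of integers is a \textit{Sidon set} if its nonzero differences are all distinct. The largest Sidon subset of $[n]$ has size $\Theta(\sqrt n)$ \cite{ET}. Up to a constant factor, no set of $n$ integers is worse than an interval in this respect.

\begin{thm}[Koml\'os-Sulyok-Szemer\'edi \cite{KSS}] \label{KSS theorem}
Every set of $n$ integers contains a Sidon set of size $\Omega(\sqrt n)$.
\end{thm}

See Bailleul and Riblet \cite{BR} for the constant and for subsets of $\mathbb R^d$. Babai and S\'os \cite{BS} took up the same problem in arbitrary groups, where the Sidon equation has two inequivalent forms.

\begin{defn}
A subset $A$ of a group is a Sidon set of the first kind (respectively, of the second kind) if every solution in $A$ of $\alpha\beta=\gamma\delta$ (respectively, of $\alpha\beta^{-1}=\gamma\delta^{-1}$) uses at most two distinct elements.
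\end{defn}

\begin{thm}[Babai-S\'os \cite{BS}] \label{BS theorem}
Every $n$-element subset of a group contains Sidon sets of both kinds of size $\Omega(n^{1/3})$.
\end{thm}

Godsil and Imrich \cite{GI} found better constants. As far as we know the exponent has never been improved, even when the subset is a whole abelian group (see \cite{FFK}). In the other direction, we know of no earlier result which excludes the possibility that Theorem~\ref{KSS theorem} holds in every group. One difficulty is that counting quotients cannot exclude it. In a random $\sqrt n$-element subset of any $n$-element set, every nonidentity element typically has only $O(\log n)$ representations as $\alpha\beta^{-1}$. An upper bound below the square root must therefore distinguish one representation from logarithmically many.

Sidon sets of the second kind are the ones connected with $C_4$-free graphs. Byrne and Tait \cite{BT} study them in a slightly stronger form: $A$ is an \textit{$S_2'$-set} if $\alpha^{-1}\beta=\gamma^{-1}\delta$, with all four elements in $A$, forces $\alpha=\beta$ or $\alpha=\gamma$. We follow them in writing $M_2'(\Gamma)$ for the largest size of an $S_2'$-set in $\Gamma$, so that $M_2'(\Gamma)\le|\Gamma|^{1/2}+1$. They construct Sidon sets of the first kind of size $(n!)^{1/2-o(1)}$ in $S_n$, while for the second kind their bound has the exponent $1/3$ of Theorem~\ref{BS theorem}.

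\subsection{Results on Sidon sets}

Our main result is that Theorem~\ref{KSS theorem} fails in general groups by a power of $n$.

\begin{thm} \label{main}
For every $n\ge2$ there are a finite group $\Gamma$ and a set $W\subseteq\Gamma$ of size $n$ with the following property. If $A\subseteq W$ contains no four distinct elements with $\alpha\beta^{-1}=\gamma\delta^{-1}$, then
$$|A|=O(n^{22/45}\log^2n).$$
In particular this bound holds for every Sidon set of the second kind in $W$. For large $n$, one can take $\Gamma$ to be the affine group of $\FF_p^{28}$ for a suitable prime $p$.
\end{thm}

Thus the best exponent in Theorem~\ref{BS theorem} lies between $1/3$ and $22/45=1/2-1/90$. Only solutions in four distinct elements are forbidden, so the result does not depend on involutions or on conventions about trivial solutions.

We describe the idea. In an abelian group, Sidon sets come in large families: one may take a Sidon set in a quotient $\Gamma/H$ and choose any representative from each coset. A random subset of density $1/|H|$ still contains a constant proportion of some member of this family. (Kohayakawa, Lee, R\"odl, and Samotij \cite{KLRS} determined the size of the largest Sidon set in a random subset of $[n]$ up to lower-order factors.) Our set $W$ is a random subset of a union of cosets of the translation subgroup of an affine group. The Sidon equation can be read in terms of left quotients or right quotients. As a result, a large family of Sidon sets would need to be approximately invariant under one set of translations on the left and another on the right. The two sets act together on each coset, and we choose the cosets so that their sum is almost always far too large. The cosets come from the lossless expanders of Kalev and Ta-Shma \cite{KT}. To make the argument rigorous we use hypergraph containers \cite{BMS,ST}, through the balanced supersaturation method of Morris and Saxton \cite{MS}.

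The sets in Theorem~\ref{main} can be placed in $\GL_{30}(p)$. Our second result shows that this group has no shortage of large Sidon sets.

\begin{thm} \label{linear}
Let $q$ be a prime power.
\begin{itemize}
\item[(a)] For even $m\ge4$, we have $M_2'(\GL_m(q))\ge q^{m^2/2}/m\ge|\GL_m(q)|^{1/2}/m$.
\item[(b)] We have $M_2'(\PSL_m(q))=|\PSL_m(q)|^{1/2+O(1/m)}$, uniformly in $q$.
\end{itemize}
\end{thm}

The construction is a noncommutative version of the familiar fact that primes form a multiplicative Sidon set, which is used for example in \cite{Ruzsa}. The role of the primes is played by irreducible skew polynomials.

\subsection{Results on extremal graph theory}

For $A\subseteq\Gamma$, let $\BCay(\Gamma,A)$ be the bipartite graph on $\Gamma\times\{0,1\}$ in which $(\gamma,0)$ is joined to $(\gamma\alpha,1)$ for each $\alpha\in A$. Foucaud, Krivelevich, and Perarnau \cite{FKP} proved that every $d$-regular graph has a spanning $C_4$-free subgraph of minimum degree $\Omega(\sqrt d/\log d)$. Theorem~\ref{main} shows that in a Cayley graph one cannot ask for such a subgraph to be invariant under the group.

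\begin{cor} \label{Cayley}
For all large $d$ there is a $d$-regular graph $\BCay(\Gamma,W)$ such that every $C_4$-free subgraph $\BCay(\Gamma,A)$ with $A\subseteq W$ has degree at most $d^{0.49}$.
\end{cor}

\section{Notation and definitions}

A \textit{quadrilateral} in a group is a set of four distinct elements which can be labeled so that $\alpha\beta^{-1}=\gamma\delta^{-1}$. Four distinct elements with $\beta^{-1}\alpha=\delta^{-1}\gamma$ also form a quadrilateral, since then $\alpha\gamma^{-1}=\beta\delta^{-1}$. Each element of a quadrilateral equals $\alpha\beta^{-1}\gamma$ for some ordering $\alpha,\beta,\gamma$ of the other three, so three elements lie in at most six quadrilaterals.

For a hypergraph $\mathcal H$, we write $e(\mathcal H)$ for its number of edges and $\Delta_j(\mathcal H)$ for the largest number of edges containing a given set of $j$ vertices. In Sections~\ref{affine section}--\ref{container section}, $p$ is a large prime. Asymptotic notation there refers to $p\to\infty$ and is uniform in all other data.

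\section{A set of affine maps} \label{affine section}

Let $V$ be the space of polynomials in $\FF_p[x]$ of degree less than $28$, so $|V|=p^{28}$. For $t\in\FF_p^\times$ define a linear map $M_t:V\to V$ by
$$M_tv=x^{28}v\bmod (x-t)^{28}.$$
It is invertible because $t\ne0$. The maps $M_t$ are distinct, since the coefficient of $x^{27}$ in $M_t1$ is $28t$. Write $(a,t)$ for the affine map $v\mapsto M_tv+a$, and let
$$X=\{(a,t):a\in V,\ t\in\FF_p^\times\}.$$
The map $(a+y,t)(a,t)^{-1}$ is translation by $y$, and $(a,t)^{-1}(a+y,t)$ is translation by $M_t^{-1}y$. Therefore, for all $s,t\in\FF_p^\times$, the elements
\begin{equation} \label{quad}
(c,s),\quad(c+y,s),\quad(a,t),\quad(a+\lambda y,t),\qquad\text{where }\lambda\in\{I,M_tM_s^{-1}\},
\end{equation}
form a quadrilateral whenever they are distinct.

We need two facts about sumsets. The first is the expansion theorem of Kalev and Ta-Shma \cite{KT} in the form that we will use. We include their argument for completeness.

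\begin{lemma}[Kalev-Ta-Shma \cite{KT}] \label{expansion}
Let $Z,Z'\subseteq V$ be nonempty and let $K=|Z||Z'|$. Then $|Z+M_tZ'|\ge0.9K$ for all but $O((pK)^{1/29})$ values of $t\in\FF_p^\times$.
\end{lemma}
\begin{proof}
Put $d=1600(pK)^{1/29}$. We may assume $d<p$. Let $S=Z+x^{28}Z'$, a set of $K$ polynomials of degree less than $56$. The set $Z+M_tZ'$ consists of their residues modulo $(x-t)^{28}$. Two polynomials have the same residue exactly when they have the same value of
$$J_t(f)=(t,f(t),f'(t),\ldots,f^{(27)}(t))\in\FF_p^{29}.$$
By counting coefficients, there is a nonzero polynomial $P_0(x,y_0,\ldots,y_{27})$, of degree at most $(pK)^{1/29}$ in each variable, which vanishes at $J_t(f)$ for all $t\in\FF_p$ and $f\in S$. Obtain $P_{i+1}$ from $P_i$ by differentiating with respect to the variable $y_j$ of largest index which occurs in $P_i$. All degrees are less than $p$, so the process ends with a nonzero polynomial in $x$ alone.

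Write $P[f]=P(x,f,f',\ldots,f^{(27)})$. For $f\in S$, every $P_i[f]$ has degree at most $d$, and so $P_0[f]=0$. Let $i(f)\ge1$ be the least $i$ for which $P_i[f]\ne0$. Call $(t,f)$ \textit{regular} if $P_{i(f)}[f](t)\ne0$. At most $dK$ pairs are not regular. Hence, for all but $10d$ values of $t$, at least $0.9K$ of the pairs $(t,f)$ are regular.

It remains to show that if $(t,f)$ and $(t,g)$ are regular and $J_t(f)=J_t(g)$, then $f=g$. Both $i(f)$ and $i(g)$ equal the least $i$ with $P_i(J_t(f))\ne0$. Put $P=P_{i-1}$ and let $y_j$ be its last variable. Then $P[f]=P[g]=0$, and $\partial P/\partial y_j$ does not vanish at $J_t(f)$. If $w=g-f$ is nonzero, then it vanishes at $t$ to some order $\mu$ with $28\le\mu\le55$. Thus $w^{(\ell)}$ vanishes to order exactly $\mu-\ell\ge1$ for $\ell\le27$. We have
$$0=P[g]-P[f]=\sum_{\ell\le j}\frac{\partial P}{\partial y_\ell}[f]\,w^{(\ell)}+\left(\text{terms of degree at least 2 in }w,\ldots,w^{(j)}\right).$$
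The term $\ell=j$ vanishes at $t$ to order exactly $\mu-j$, and all other terms vanish to higher order. This is a contradiction.
\end{proof}

The second fact says that approximate invariance under two random translations gives approximate invariance under their sum. It is a pointwise form of an entropy inequality of Kaimanovich and Vershik \cite{KV}.

\begin{lemma} \label{sum lemma}
Let $a,z,z'$ be independent random elements of $V$, with $a$ uniform on a set $A$. Suppose $\PP[a+z\in E]\ge0.9$ and $\PP[a+z'\in E']\ge0.9$. Then there is a set $E''$ with
$$|E''|\le1000|E||E'|/|A|\quad\text{and}\quad\PP[a+z+z'\in E'']\ge1/2.$$
\end{lemma}
\begin{proof}
Let $\mu,\mu',\pi,\pi',\pi''$ be the probability mass functions of $z$, $z'$, $a+z$, $a+z'$, $a+z+z'$, respectively. Define the random variable
$$U=\frac{|A|\,\pi(a+z)\,\pi'(a+z')}{\pi''(a+z+z')}.$$
Summing over the possible values $v$ of $a+z+z'$, we get
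$$\mathbb E[U]\le\sum_{v}\frac1{\pi''(v)}\Big(\sum_{y'}\mu'(y')\pi(v-y')\Big)\Big(\sum_y\mu(y)\pi'(v-y)\Big)=\sum_v\pi''(v)=1.$$
So $\PP[U>10]\le0.1$. Also $\PP[\pi(a+z)<1/(10|E|)]\le0.2$, and likewise for $\pi'$ and $E'$. Therefore $\pi''(a+z+z')\ge|A|/(1000|E||E'|)$ with probability at least $1/2$. Let $E''$ be the set on which $\pi''$ is at least this large.
\end{proof}

\section{Supersaturation}

The main step is to show that a large subset of $X$ contains many quadrilaterals, even after a sparse set of pairs has been forbidden.

\begin{prop} \label{supersaturation}
Let $p$ be large enough, and let $B\subseteq X$ have size $hp^{11}$, where $h\ge p^{13/2}$. Let $G$ be a graph on $B$ with maximum degree at most $48h$. Then at least $16h^3|B|$ quadrilaterals in $B$ are independent sets of $G$.
\end{prop}

The proof occupies the rest of this section. Call two elements of $B$ \textit{close} if they are equal or adjacent in $G$. Each element is close to at most $49h$ elements. Call a quadrilateral in $B$ \textit{good} if it is independent in $G$, and let $Q$ be the number of good quadrilaterals. Assume for a contradiction that
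$$Q<16h^3|B|=16h^4p^{11}.$$

\subsection{Popular differences}

Let $B_t=\{a:(a,t)\in B\}$ and $b_t=|B_t|$. Let $Q_t$ count the good quadrilaterals in which all four elements have second coordinate $t$. Define
$$T=\{t\in\FF_p^\times:b_t\ge hp^{10}/4\text{ and }Q_t\le64h^3b_t\}.$$

A \textit{segment of direction} $z$ is an ordered pair $((a,t),(a+z,t))$ of elements of $B$ which are not close. Let $\sigma_t(z)$ be the number of these for a given $t$, and let $\sigma(z)=\sum_t\sigma_t(z)$. Given a segment, at most $196h$ segments of the same direction have an endpoint close to one of its endpoints. By \eqref{quad}, it forms a good quadrilateral with each remaining segment of that direction. A quadrilateral has $24$ orderings, so
\begin{equation} \label{segments}
\sum_z\sigma(z)(\sigma(z)-196h)_+\le24Q,\qquad\sum_z\sigma_t(z)(\sigma_t(z)-196h)_+\le24Q_t,
\end{equation}
where $u_+=\max\{u,0\}$.

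\begin{claim} \label{many cosets}
We have $|T|=\Omega(h/p^6)$.
\end{claim}
\begin{proof}
Let $N=\sum_z\sigma(z)$. The Cauchy-Schwarz inequality and \eqref{segments} give $N^2/p^{28}\le24Q+196hN$. Hence
$$\sum_tb_t^2\le N+49h|B|=O(hp^{28}+h^2p^{20}).$$
Since $\sum_tb_t^2\ge|B|^2/p=h^2p^{21}$, it follows that $\sum_tb_t^2=O(hp^{28})$. On the other hand, $\sum_{t\notin T}b_t\le|B|/4+Q/(64h^3)\le|B|/2$. Applying Cauchy-Schwarz again, we get $|T|\ge|B|^2/(4\sum_tb_t^2)=\Omega(h/p^6)$.
\end{proof}

Let $r_t(z)=|\{a\in B_t:a+z\in B_t\}|$, and call $z$ \textit{$t$-popular} if $r_t(z)\ge h^2$.

\begin{claim} \label{few popular}
For $t\in T$, there are $O(hb_t)$ pairs in $B_t\times B_t$ whose difference is $t$-popular.
\end{claim}
\begin{proof}
We must bound the sum of $r_t(z)$ over $t$-popular $z$. If $\sigma_t(z)<r_t(z)/2$, then most pairs with difference $z$ are close, so these $z$ contribute at most $98hb_t$ in total. Every other popular $z$ satisfies $\sigma_t(z)(\sigma_t(z)-196h)\ge r_t(z)h^2/8$. By \eqref{segments}, these contribute $O(Q_t/h^2)=O(hb_t)$.
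\end{proof}

For $t\in T$ and $a\in B_t$, let $N_t(a)$ be the set of $z$ with $a+z\in B_t$ such that either $z$ is $t$-popular or $(a,t)$ and $(a+z,t)$ are close. Set
$$D=h\log p,\qquad k=\left\lceil\frac{h^2}{p^8\log p}\right\rceil,\qquad A_t=\{a\in B_t:|N_t(a)|\le D\}.$$
Claim~\ref{few popular} gives $\sum_a|N_t(a)|=O(hb_t)$, so
$$|A_t|=(1-o(1))b_t\ge hp^{10}/5.$$

\subsection{Approximate invariance}

We next show that a typical element of one coset and a typical element of another admit many common translations, all drawn from a set of size at most $D$.

\begin{claim} \label{common translations}
Let $s,t\in T$, possibly equal, and let $\lambda\in\{I,M_tM_s^{-1}\}$. For all but a proportion $o(1)$ of the pairs $(c,a)\in A_s\times A_t$, the set
$$Y(c,a)=\{y\in V:c+y\in A_s\text{ and }\lambda y\in N_t(a)\}$$
has at least $k$ elements.
\end{claim}
\begin{proof}
When speaking of closeness, we identify $c\in A_s$ with $(c,s)$ and $a\in A_t$ with $(a,t)$. Call two pairs $(c,a),(c',a')\in A_s\times A_t$ \textit{equivalent} if $a-\lambda c=a'-\lambda c'$. Call them \textit{neighbors} if, in addition, $c$ is close to $c'$ or $a$ is close to $a'$. Every pair is its own neighbor. We first show that almost every pair has at least $2k$ neighbors.

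Suppose instead that at least $\varepsilon|A_s||A_t|$ pairs have fewer than $2k$ neighbors, for some fixed $\varepsilon>0$ on which our constants may depend. Put $g=\lfloor\varepsilon h^2/(50p^8)\rfloor$. There are at most $p^{28}$ equivalence classes, and $gp^{28}\le\varepsilon|A_s||A_t|/2$. So at least half of these exceptional pairs can be partitioned into blocks, each consisting of $g$ equivalent pairs. Let $L=\Omega(b_sb_t)$ be the number of pairs covered.

Choose a block uniformly, and then four independent uniform members $(c_1,a_1),\ldots,(c_4,a_4)$ of it. Any $j$ of the members take a prescribed list of values with probability at most $1/(Lg^{j-1})$. Thus, for $i\ne j$:
\begin{itemize}
\item $(c_i,a_i)$ and $(c_j,a_j)$ are neighbors with probability at most $2k/g=o(1)$;
\item $c_i$ is close to $a_i$ with probability at most $49hb_s/L=o(1)$;
\item $c_i,c_j,a_i,a_j$ form a good quadrilateral with probability at most $24Q/(Lg)=O(1/p)$.
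\end{itemize}
Suppose none of these events occurs. By \eqref{quad}, for each $i\ne j$ two of $c_i,c_j,a_i,a_j$ must be close. The only remaining possibilities are that $c_i$ is close to $a_j$, which we write as $i\to j$, or that $j\to i$. Every tournament on four vertices contains a transitive triangle. So, by symmetry, the relations $1\to2$, $3\to2$, $3\to1$ hold together with probability at least $1/24-o(1)$.

When they hold, consecutive terms of $c_1,a_2,c_3,a_1$ are close. There are at most $b_s(49h)^3$ such sequences. Each determines the first three members, since these are equivalent. The probability is therefore at most
$$\frac{b_s(49h)^3}{Lg^2}=O(p^6/h^2)=o(1),$$
a contradiction.

Now consider a neighbor $(c+y,a+\lambda y)$ of $(c,a)$ with $y\notin Y(c,a)$. Then $\lambda y$ is not $t$-popular and $a$ is not close to $a+\lambda y$, so $c$ is close to $c+y$. Choosing $c$, then $y$, then $a$, we find at most $b_s\cdot49h\cdot h^2$ such triples. This is $o(k|A_s||A_t|)$, because $kb_t=\Omega(h^3p^2/\log p)$. So almost every pair has at most $k$ neighbors of this sort, and the claim follows.
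\end{proof}

Fix $s\in T$ for the rest of the section. The translations in Claim~\ref{common translations} depend on $a$ and $t$. We now find a single set of translations which works for almost all of them.

\begin{claim} \label{invariance}
Let $\lambda_t=I$ for all $t$, or let $\lambda_t=M_tM_s^{-1}$ for all $t$. There is a set $C\subseteq V$ with $k/4\le|C|\le D$ and the following property. For all but $o(|T|)$ values of $t\in T$, some set of size at most $2Db_t/k$ contains $a-\lambda_tc$ for at least $0.9|A_t||C|$ pairs $(a,c)\in A_t\times C$.
\end{claim}
\begin{proof}
Apply Claim~\ref{common translations} with $t=s$ and $\lambda=I$. By averaging, there is $a_0\in A_s$ such that for all but $o(b_s)$ elements $c\in A_s$, the set $c+N_s(a_0)$ contains at least $k$ elements of $A_s$. For each such $c$ select exactly $k$ of these elements $c_0$, and let $\mathcal P$ be the set of resulting pairs $(c,c_0)$. Then $|\mathcal P|=(1-o(1))kb_s$.

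Choose $(c,c_0)\in\mathcal P$ uniformly. Independently, choose $t\in T$ uniformly and then $a\in A_t$ uniformly. Define $Y(c,a)$ using $\lambda=\lambda_t$. Since $c$ is uniform on almost all of $A_s$, Claim~\ref{common translations} gives $|Y(c,a)|\ge k$ with probability $1-o(1)$.

Call $y\in Y(c,a)$ \textit{bad} if $z=c+y-c_0$ is not $s$-popular. For fixed $t$ and $a$, there are at most $D^2h^2$ triples $(c,c_0,y)$ with $y$ bad. Indeed, there are at most $D$ choices for each of $c_0-c\in N_s(a_0)$ and $\lambda_ty\in N_t(a)$. These determine $z$, and then there are at most $r_s(z)<h^2$ choices for $c_0$. The expected number of bad $y$, divided by $k$, is thus at most
$$\frac{D^2h^2}{k|\mathcal P|}=O\left(\frac{p^6\log^4p}{h}\right)=o(1).$$
So with probability $1-o(1)$, at least $k/2$ elements $y\in Y(c,a)$ are not bad. Each of them gives a representation
$$a-\lambda_tc=(a+\lambda_ty)-\lambda_t(c+y),\qquad a+\lambda_ty\in B_t,\quad c+y\in c_0+N_s(c_0).$$
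Let $E(t,c_0)$ be the set of vectors with at least $k/2$ representations as $a'-\lambda_tc'$, where $a'\in B_t$ and $c'\in c_0+N_s(c_0)$. We have shown that $a-\lambda_tc\in E(t,c_0)$ with probability $1-o(1)$. Since $c_0\in A_s$, we also have $|E(t,c_0)|\le2Db_t/k$.

Conditional on $c_0$, the element $c$ is independent of $(t,a)$ and uniform on the set $C(c_0)=\{c:(c,c_0)\in\mathcal P\}$. This set lies in $c_0-N_s(a_0)$, so it has size at most $D$. The probability that $|C(c_0)|<k/4$ is at most $kb_s/(4|\mathcal P|)\le1/3$. We can therefore fix $c_0$ so that $|C(c_0)|\ge k/4$ and the conditional probability that $a-\lambda_tc\notin E(t,c_0)$ is $o(1)$. By Markov's inequality, $C=C(c_0)$ has the required property.
\end{proof}

\subsection{Proof of Proposition~\ref{supersaturation}}

Let $C$ and $C'$ be the sets given by the first and second cases of Claim~\ref{invariance}, and put $Z=C$ and $Z'=M_s^{-1}C'$. Lemma~\ref{expansion} has $O((pD^2)^{1/29})$ exceptional values of $t$. By Claim~\ref{many cosets} this is $o(|T|)$, since
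$$\frac{pD^2}{(h/p^6)^{29}}=\frac{p^{175}\log^2p}{h^{27}}\le\frac{\log^2p}{p^{1/2}}.$$
So we can choose $t\in T$ for which both cases of Claim~\ref{invariance} apply and the set $\Xi=Z+M_tZ'$ satisfies
$$|\Xi|\ge0.9|Z||Z'|=\Omega(k^2)=\Omega(p^{10}/\log^2p).$$

Choose $a\in A_t$, $z\in Z$, and $z'\in Z'$ uniformly and independently. Lemma~\ref{sum lemma}, applied to $a$, $-z$, and $-M_tz'$, gives a set $E''$ of size $O(D^2b_t/k^2)$ which contains $a-z-M_tz'$ with probability at least $1/2$. Fix one representation $z+M_tz'$ for each element of $\Xi$. These representations make up at least $0.9$ of $Z\times Z'$, so at least $0.4|A_t||\Xi|$ pairs $(a,\xi)\in A_t\times\Xi$ have $a-\xi\in E''$. By Cauchy-Schwarz, the number of solutions of
$$a-\xi=a'-\xi',\qquad a,a'\in A_t,\quad\xi,\xi'\in\Xi,$$
is at least $(0.4|A_t||\Xi|)^2/|E''|=\Omega(b_t|\Xi|^2k^2/D^2)$.

On the other hand, there are at most $h^2|\Xi|^2$ solutions in which $\xi'-\xi=a'-a$ is not $t$-popular. By Claim~\ref{few popular}, there are $O(hb_t|\Xi|)$ in which it is. Dividing by $b_t|\Xi|^2$, we obtain
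$$\frac{h^2}{p^{16}\log^4p}\le\frac{k^2}{D^2}=O\left(\frac{h^2}{b_t}+\frac h{|\Xi|}\right)=O\left(\frac{h\log^2p}{p^{10}}\right).$$
Hence $h=O(p^6\log^6p)$, contradicting $h\ge p^{13/2}$.
\qed

\section{Upper bounds using containers} \label{container section}

We use the following case of \cite[Proposition 3.1]{BMS}; see also \cite{ST}.

\begin{thm}[Balogh-Morris-Samotij \cite{BMS}] \label{containers}
For every $c>0$ there is $\eta>0$ such that the following holds. Let $0<\tau<1$, and let $\mathcal H$ be a $4$-uniform hypergraph on $N$ vertices, with at least one edge, such that
$$\Delta_j(\mathcal H)\le c\,\tau^{j-1}e(\mathcal H)/N\qquad(1\le j\le4).$$
Then one can assign to each vertex set $S$ of size at most $3\tau N$ a vertex set $f(S)$ of size at most $(1-\eta)N$, in such a way that every independent set of $\mathcal H$ is contained in some $S\cup f(S)$.
\end{thm}

\begin{lemma} \label{container family}
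There is a family of $\exp(O(p^{11}\log^2p))$ subsets of $X$, each of size at most $3p^{35/2}$, such that every quadrilateral-free subset of $X$ lies in one of them.
\end{lemma}
\begin{proof}
Let $B\subseteq X$ have size $hp^{11}$, where $h\ge2p^{13/2}$. We build a hypergraph $\mathcal H$ of quadrilaterals in $B$, one edge at a time. Suppose that $e(\mathcal H)<h^3|B|$ so far. Let $B'$ be the set of vertices of degree less than $8h^3$. Then $|B'|\ge|B|/2$, so $h'=|B'|/p^{11}$ is at least $h/2$. Let $G$ be the graph on $B'$ formed by the pairs which lie in at least $h^2$ edges of $\mathcal H$. Its maximum degree is at most $24h\le48h'$. By Proposition~\ref{supersaturation}, at least $16(h')^3|B'|\ge h^3|B|$ quadrilaterals in $B'$ are independent in $G$. One of them is not yet an edge of $\mathcal H$, and we add it.

When the process stops, we have
$$e(\mathcal H)\ge h^3|B|,\quad\Delta_1(\mathcal H)\le8h^3+1,\quad\Delta_2(\mathcal H)\le h^2+1,\quad\Delta_3(\mathcal H)\le6,\quad\Delta_4(\mathcal H)=1.$$
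Apply Theorem~\ref{containers} with $c=9$ and $\tau=1/h$. Every quadrilateral-free subset of $B$ lies in a set $S\cup f(S)$ with $|S|\le3p^{11}$ and $|f(S)|\le(1-\eta)|B|$. There are $\exp(O(p^{11}\log p))$ choices for $S$.

Start with $B=X$ and repeat this step inside $f(S)$, setting $S$ aside each time, until the remaining set has fewer than $2p^{35/2}$ elements. This takes $O(\log p)$ rounds, so there are $\exp(O(p^{11}\log^2p))$ possible outcomes. For each outcome, take the union of the remaining set and the $O(p^{11}\log p)$ elements set aside.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $n$ is large. Choose a prime $p$ with $(2n)^{2/45}\le p\le2(2n)^{2/45}$. Let $W_0$ contain each element of $X$ independently with probability $p^{-13/2}$. Its expected size is $(p-1)p^{43/2}$, so with probability $1-o(1)$ we have $|W_0|\ge p^{45/2}/2\ge n$.

Let $u=\lceil Kp^{11}\log^2p\rceil$, where $K$ is a large constant. For each set $F$ in the family of Lemma~\ref{container family},
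$$\PP[|W_0\cap F|\ge u]\le\binom{|F|}{u}p^{-13u/2}\le\left(\frac{3ep^{11}}{u}\right)^u\le e^{-u}.$$
If $K$ is large enough, a union bound shows that with probability $1-o(1)$ all these intersections have size less than $u$. Fix an outcome with both properties, and let $W$ be any $n$-element subset of $W_0$. Every quadrilateral-free subset of $W$ has size less than $u=O(n^{22/45}\log^2n)$.
\qed

\subsection{Proof of Corollary~\ref{Cayley}}

Take $W$ from Theorem~\ref{main} with $n=d$. If $A\subseteq W$ has more than $d^{0.49}$ elements, then it contains distinct elements with $\alpha\beta^{-1}=\gamma\delta^{-1}$. The vertices $(1,0)$, $(\alpha,1)$, $(\alpha\beta^{-1},0)$, $(\gamma,1)$ form a $C_4$ in $\BCay(\Gamma,A)$.
\qed

\section{Constructions using skew polynomials}

Let $m=2d\ge4$, and let $R=\FF_{q^m}[\theta]$ be the skew polynomial ring in which $\theta a=a^q\theta$ for $a\in\FF_{q^m}$. Its center is $\FF_q[\theta^m]$. We use the following standard facts \cite{Ore,CL}.
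\begin{itemize}
\item[(1)] The ring $R$ is a left and right Euclidean domain. If $a,c$ are distinct monic irreducible polynomials of degree $d$, then $Ra+Rc=R$, and $Ra\cap Rc$ is generated by a monic polynomial of degree $2d$. The same holds for right ideals.
\item[(2)] If $f\in\FF_q[x]$ is monic and irreducible of degree $j$, and $f\ne x$, then $R/(f(\theta^m))$ is isomorphic to the algebra of $m\times m$ matrices over $\FF_{q^j}$. In particular, the unit group of $R/(\theta^m-1)$ is $\GL_m(q)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{linear}]
(a) Let $f\in\FF_q[x]$ be monic and irreducible of degree $d$. By (2), there are $(q^{dm}-1)/(q^d-1)\ge q^{d(m-1)}$ maximal left ideals of $R$ containing $f(\theta^m)$. Each has codimension $dm$ over $\FF_q$, so it equals $Ra$ for a monic irreducible $a$ of degree $d$. Different polynomials $f$ are coprime and so give different ideals. There are at least $q^d/(2d)$ choices for $f$. Hence the set $A$ of all polynomials $a$ obtained in this way has size at least $q^{m^2/2}/m$.

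The elements of $A$ are distinct modulo $\theta^m-1$ because $d<m$. They are units modulo $\theta^m-1$ because $f(\theta^m)\in Ra$ and $f(1)\ne0$. So we may regard $A$ as a subset of $\GL_m(q)$.

Suppose that $a^{-1}b=c^{-1}e$ in $\GL_m(q)$, where $a,b,c,e\in A$ and $a\ne c$. We must show that $a=b$. By (1), the ideal $Ra\cap Rc$ is generated by a polynomial $ua=vc$, with $u$ and $v$ monic of degree $d$. We have $u\ne v$ since $a\ne c$. The module
$$R/Ru\simeq Ra/(Ra\cap Rc)\simeq R/Rc$$
is simple, so $u$ is irreducible, and similarly so is $v$. Modulo $\theta^m-1$, we have
$$ub=(ua)a^{-1}b=(vc)c^{-1}e=ve.$$
Both $ub$ and $ve$ are monic of degree $m$, so they are equal in $R$. Therefore
$$u(a-b)=v(c-e)\in uR\cap vR.$$
This element has degree less than $2d$, so it is zero by (1). Thus $a=b$, and $A$ is an $S_2'$-set.

(b) For this part, let $m\ge6$ have either parity; smaller $m$ are covered by the error term. Let $m'$ be the even member of $\{m-3,m-2\}$. The map $g\mapsto\mathrm{diag}(g,(\det g)^{-1},1,\ldots,1)$ embeds $\GL_{m'}(q)$ in $\PSL_m(q)$. So part (a) gives $M_2'(\PSL_m(q))\ge q^{(m-3)^2/2}/m$. Together with the bound $M_2'(\Gamma)\le|\Gamma|^{1/2}+1$, this proves the result.
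\end{proof}

\section{Concluding remarks}

We chose the parameters in Theorem~\ref{main} to keep the estimates simple, and we do not expect $22/45$ to be the true exponent. The proof relies on the random choice of $W$, so it gives no upper bound when $W$ is a whole group. In particular, it does not decide whether $M_2'(S_n)=(n!)^{1/2-o(1)}$, as Byrne and Tait \cite{BT} suspect. Nor does it apply to Sidon sets of the first kind, because two segments of the same direction need not give a solution of $\alpha\beta=\gamma\delta$.

The following questions remain open.
\begin{itemize}
\item[(1)] What is the largest $c$ such that every $n$-element subset of a group contains a Sidon set of the second kind of size $n^{c-o(1)}$? We know that $1/3\le c\le22/45$.
\item[(2)] Is there an analogue of Theorem~\ref{main} for Sidon sets of the first kind, or for subsets of abelian groups?
\item[(3)] Does every finite group $\Gamma$ contain a Sidon set of the second kind of size $|\Gamma|^{1/2-o(1)}$? For $\PSL_2(p)$, which Theorem~\ref{linear} does not reach, we do not know how to improve the exponent $1/3$.
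\end{itemize}

\begin{thebibliography}{99}

\bibitem{BS} L. Babai and V. T. S\'os. Sidon sets in groups and induced subgraphs of Cayley graphs. \textit{European J. Combin.}, 6:101--114, 1985.

\bibitem{BR} A. Bailleul and R. Riblet. On the largest Sidon subset in a finite subset of $\mathbb R^N$. arXiv:2605.03181, 2026.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \textit{J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{BT} J. Byrne and M. Tait. New constructions and bounds for nonabelian Sidon sets with applications to Tur\'an-type problems. arXiv:2509.07750, 2025.

\bibitem{CL} X. Caruso and J. Le Borgne. A new faster algorithm for factoring skew polynomials over finite fields. \textit{J. Symbolic Comput.}, 79:411--443, 2017.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \textit{J. London Math. Soc.}, 16:212--215, 1941.

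\bibitem{FFK} A. Forey, J. Fres\'an, and E. Kowalski. Sidon sets in algebraic geometry. arXiv:2301.12878, 2023.

\bibitem{FKP} F. Foucaud, M. Krivelevich, and G. Perarnau. Large subgraphs without short cycles. \textit{SIAM J. Discrete Math.}, 29:65--78, 2015.

\bibitem{GI} C. D. Godsil and W. Imrich. Embedding graphs in Cayley graphs. \textit{Graphs Combin.}, 3:39--43, 1987.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \textit{Ann. Probab.}, 11:457--490, 1983.

\bibitem{KT} I. Kalev and A. Ta-Shma. Unbalanced expanders from multiplicity codes. In \textit{APPROX/RANDOM 2022}, LIPIcs 245, Article 12, 2022.

\bibitem{KLRS} Y. Kohayakawa, S. J. Lee, V. R\"odl, and W. Samotij. The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers. \textit{Random Structures Algorithms}, 46:1--25, 2015.

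\bibitem{KSS} J. Koml\'os, M. Sulyok, and E. Szemer\'edi. Linear problems in combinatorial number theory. \textit{Acta Math. Acad. Sci. Hungar.}, 26:113--121, 1975.

\bibitem{MS} R. Morris and D. Saxton. The number of $C_{2\ell}$-free graphs. \textit{Adv. Math.}, 298:534--580, 2016.

\bibitem{Ore} O. Ore. Theory of non-commutative polynomials. \textit{Ann. of Math.}, 34:480--508, 1933.

\bibitem{Ruzsa} I. Z. Ruzsa. An infinite Sidon sequence. \textit{J. Number Theory}, 68:63--71, 1998.

\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \textit{Invent. Math.}, 201:925--992, 2015.

\end{thebibliography}

\end{document}
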